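\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sign}{sign}

\title[Splitting necklaces without a configuration space]{Splitting multidimensional necklaces\\ without a configuration space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Longueville and \v{Z}ivaljevi\'c proved that $k$ thieves can fairly share $n$ continuous probability measures on $[0,1]^d$ using $n(k-1)$ axis-parallel hyperplanes, with a prescribed number in each direction. We give a short proof that involves no configuration space and no connectivity argument. For prime $k$, an explicit rule turns each $n\times k$ matrix with zero row sums into a division of the cube, and the errors of this division form another such matrix. The resulting self-map of a vector space has a zero by the $\mathbb Z_k$-version of Borsuk's theorem, which we prove by counting the zeros of a polynomial map.
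\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{consensus division} of an object is a division into shares that look equal under several different measurements. The best known example concerns a necklace, modelled by the interval $[0,1]$, with one measure for each kind of bead. Hobby and Rice \cite{HR} showed that $n$ cuts suffice to halve $n$ measures, and Goldberg and West \cite{GW} proved the discrete counterpart. Alon found the right number of cuts for arbitrarily many thieves.

\begin{thm}\label{thm:alon} {\rm (\cite{Alon})}
Given $n$ continuous probability measures on $[0,1]$ and $k\geq 2$, one can cut $[0,1]$ at $n(k-1)$ points and group the intervals into $k$ shares, each having size $1/k$ in every measure.
\end{thm}

Here \emph{continuous} means given by a density, although all we shall use is that hyperplanes perpendicular to the coordinate axes have measure zero. Theorem~\ref{thm:alon} is the case $d=1$ of the following result of de Longueville and \v{Z}ivaljevi\'c. We write $I^d=[0,1]^d$ and $[k]=\{1,\ldots,k\}$. The \emph{cells} of a finite family of hyperplanes are the components of the complement of their union in $I^d$.

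\begin{thm}\label{thm:main} {\rm (\cite{LZ})}
Let $n,d\geq1$ and $k\geq2$. Let $\mu_1,\ldots,\mu_n$ be continuous probability measures on $I^d$, and let $m_1,\ldots,m_d\geq0$ be integers with sum $n(k-1)$. Then there are $n(k-1)$ hyperplanes, exactly $m_\ell$ of them perpendicular to $e_\ell$ for each $\ell\in[d]$, whose cells can be grouped into sets $A_1,\ldots,A_k$ with
\[
\mu_i(A_a)=1/k\qquad\text{for all } i\in[n],\ a\in[k].
\]
\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{thm:main}, without assuming Theorem~\ref{thm:alon}. For a prime $k$, the proof in \cite{LZ} has four steps.
\begin{enumerate}
\item The possible divisions are glued into a configuration space.
\item This space is shown to be highly connected, by a shelling.
\item Connectivity is used to map a sphere equivariantly into the space.
\item A count modulo $k$ produces a fair division.
\end{enumerate}
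Steps (3) and (4) make up the proof of Dold's theorem \cite{Dold}. The closest earlier work, and the simplest earlier proof known to us, is that of Karasev, Rold\'an-Pensado and Sober\'on \cite[Section~3]{KRS}. They keep the four steps but shorten (2): they admit only nested partitions, and identify their configuration space with an iterated join.

We replace steps (1)--(3) by one formula, Definition~\ref{def:coloring}. The divisions are parametrized by the very vector space in which their errors are recorded, so there is nothing to glue and no homotopy type to determine. What remains of the topology is step (4), in the form of a classical statement about a map on a ball (Theorem~\ref{thm:borsuk}). We prove this too, using only the Brouwer degree and Sard's theorem.

The formula combines ideas with precedents. Our divisions are special nested partitions in the sense of \cite{KRS}. Attaching a thief to each cut is familiar from the combinatorial proofs of Theorem~\ref{thm:alon} in \cite{Meu,FHSZ}. The way we read cuts and thieves off a matrix is a coordinate version of a standard equivariant map, defined rank by rank on a barycentric subdivision. Ziegler \cite[Section~6]{Zie} used such a map to avoid connectivity in his proof of the $\mathbb Z_p$-Tucker lemma. The passage from prime to composite $k$ is the usual one \cite{Alon,LZ,KRS}.

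\section{Two thieves and $n$ slabs}\label{sec:two}

The idea is easiest to see for $k=2$. This section is only motivation and is not used later.

List the prescribed directions as $c(1),\ldots,c(n)\in[d]$, and call the thieves $+$ and $-$. A vector $x\in\mathbb R^n$ is read as a sequence of $n$ instructions: at step $j$, the thief $\sign x_j$ takes whatever is still unclaimed in the slab
\[
\{y\in I^d : y_{c(j)}<|x_j|\}.
\]
Anything left at the end goes to $+$. Let $F_i(x)$ be the $\mu_i$-measure of the share of $+$, minus $1/2$.

The map $F:\mathbb R^n\to\mathbb R^n$ is continuous, because a slab changes hands only when it is empty. If some $|x_j|$ exceeds $1$, nothing is left at the end, and so $F(-x)=-F(x)$. By Borsuk's theorem, a continuous self-map of $\mathbb R^n$ that is odd on a sphere about the origin has a zero. This zero is a fair division.

The use of the sign of a coordinate to name a thief is known from Pinkus's proof \cite{Pin} of the Hobby--Rice theorem. For more thieves we only need substitutes for $|x_j|$ and $\sign x_j$.

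\section{The coloring $\omega_x$ of the cube}\label{sec:coloring}

Let the data of Theorem~\ref{thm:main} be given, with $k=p$ a prime, and name the thieves by the elements of the field $\mathbb Z_p$. Let $\mathbb E$ be the Euclidean space of real matrices $x=(x_{i,a})$, $i\in[n]$, $a\in\mathbb Z_p$, in which every row sums to zero. Let $g$ be the cyclic shift of columns,
\[
(gx)_{i,a}=x_{i,a-1}.
\]
It is an isometry of $\mathbb E$ fixing only $0$. Since $p$ is prime, the orbit of every $x\neq0$ has $p$ elements.

We index the cuts by the set $J=[n]\times[p-1]$, ordered lexicographically. Their directions are given by a function $c:J\to[d]$ taking each value $\ell$ exactly $m_\ell$ times.

For $x\in\mathbb E$ and $j=(i,r)\in J$, define the \emph{gap}
\[
t_j(x)=(\text{$r$-th largest entry of row $i$})-(\text{$(r+1)$-st largest entry of row $i$}),
\]
where entries are counted with multiplicity. This is a nonnegative continuous function of $x$. If $t_j(x)>0$, the $r$ largest entries of row $i$ occupy a well-defined set of columns $S\subset\mathbb Z_p$, and we define the \emph{owner} of the gap to be their mean in $\mathbb Z_p$,
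\[
a_j(x)=r^{-1}\sum_{a\in S}a .
\]

\begin{definition}\label{def:coloring}
For $x\in\mathbb E$, the coloring $\omega_x:I^d\to\mathbb Z_p$ is given by
\[
\omega_x(y)=
\begin{cases}
a_j(x)&\text{if $j$ is the first index with } y_{c(j)}<t_j(x),\\
0&\text{if there is no such index.}
\end{cases}
\]
\end{definition}

In the first case $t_j(x)>0$, so the owner is defined. The coloring is constant on each cell of the $n(p-1)$ hyperplanes $y_{c(j)}=t_j(x)$. We record its errors in the matrix
\[
F(x)_{i,a}=\mu_i\bigl(\omega_x^{-1}(a)\bigr)-1/p .
\]
Its rows sum to zero, so $F$ maps $\mathbb E$ to $\mathbb E$.

\begin{prop}\label{prop:F}
The map $F$ is continuous, and $F(gx)=gF(x)$ for all $x$ outside a bounded set.
\end{prop}

\begin{proof}
Fix $x$, and a point $y\in I^d$ on none of the hyperplanes $y_{c(j)}=t_j(x)$. A small change of $x$ does not affect which of the inequalities $y_{c(j)}<t_j(x)$ hold. For those that hold the gap is positive, so the set $S$ and the owner are not affected either. Thus $\omega_{x'}(y)=\omega_x(y)$ for all $x'$ close enough to $x$. The excluded points $y$ form a null set for each $\mu_i$, so $F$ is continuous at $x$ by dominated convergence.

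Replacing $x$ by $gx$ preserves the gaps and replaces each $S$ by $S+1$, so it adds $1$ to each owner. If some gap exceeds $1$, the second case of Definition~\ref{def:coloring} never occurs. Then $\omega_{gx}=\omega_x+1$, which gives $F(gx)=gF(x)$. If no gap exceeds $1$, then $|x_{i,a}|\leq p-1$ for all $i$ and $a$, because the rows sum to zero.
\end{proof}

\section{The necklace theorem for any number of thieves}\label{sec:proof}

The next statement is Borsuk's theorem when $p=2$. For general $p$ it is also classical; see \cite{BSS}, and \cite{FHSZ} for this formulation.

\begin{thm}\label{thm:borsuk}
Let $B\subset\mathbb E$ be a closed ball centered at $0$. A continuous map $F:B\to\mathbb E$ satisfying $F(gx)=gF(x)$ on $\partial B$ has a zero.
\end{thm}

We include a proof by the well-known method of perturbing to a regular equivariant map; compare \cite{Gro} and \cite[\S4]{Dei} for $p=2$. A zero $x$ of a smooth map $Q:\mathbb E\to\mathbb E$ is \emph{regular} if $\det Q'(x)\neq0$. We use two textbook facts, neither of which involves a group action.

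\begin{itemize}
\item \emph{Brouwer degree} \cite[\S\S2--3]{Dei}. Suppose that $F:B\to\mathbb E$ is continuous and has no zero, that $Q$ is smooth and has only regular zeros, and that $|Q-F|<|F|$ on $\partial B$. Then the sum of $\sign\det Q'(x)$ over the finitely many zeros of $Q$ in $B$ is $0$.
\item \emph{Sard's theorem with parameters} \cite[Chapter~2, \S3]{GP}. Let $V$ be a finite-dimensional real vector space, $U\subset\mathbb E$ an open set, and $\Phi:V\times U\to\mathbb E$ a smooth map whose derivative is everywhere onto. Then for almost every $v\in V$ the map $\Phi(v,\cdot)$ has only regular zeros.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:borsuk}]
Suppose that $F$ has no zero, and put $\varepsilon=\min_B|F|>0$. For any polynomial map $P:\mathbb E\to\mathbb E$, the average
\[
\bar P(x)=\frac1p\sum_{a=0}^{p-1}g^{-a}P(g^ax)
\]
commutes with $g$. By the Weierstrass theorem choose $P$ with $|P-F|<\varepsilon$ on $\partial B$. Since $F$ equals its own average there, also $|\bar P-F|<\varepsilon$ on $\partial B$.

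Let $V$ be the space of polynomial maps $\mathbb E\to\mathbb E$ that commute with $g$ and have degree at most $\max(p,\deg P)$. We claim that almost every $Q\in V$ has only regular zeros. Given $x\neq0$ and $w\in\mathbb E$, interpolate the values $g^aw$ at the $p$ distinct points $g^ax$ by a polynomial map of degree less than $p$, and average. The result is a map $Q\in V$ with $Q(x)=w$. So the linear map $Q\mapsto Q(x)$ is onto, and Sard's theorem applies to $\Phi(Q,x)=Q(x)$ on $V\times(\mathbb E\setminus\{0\})$. As for the origin, $\det Q'(0)$ is a polynomial function on $V$ that equals $1$ at the identity map, so it is nonzero almost everywhere. This proves the claim.

Choose such a $Q$ so close to $\bar P$ that $|Q-F|<\varepsilon$ on $\partial B$. As $Q(0)$ is fixed by $g$, the origin is a zero of $Q$. The other zeros in $B$ fall into orbits of size $p$, and $\det Q'$ is constant on each orbit because $Q'(gx)=gQ'(x)g^{-1}$. Hence
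\[
\sum_{x\in B,\ Q(x)=0}\sign\det Q'(x)\equiv\pm1\pmod p ,
\]
whereas by the first fact this sum is $0$.
\end{proof}

In proving Theorem~\ref{thm:main} we may allow hyperplanes that coincide or miss the interior of the cube. A superfluous hyperplane can be replaced by a new one in the same direction, which merely subdivides cells and changes the shares by null sets. Composite numbers of thieves are handled by dividing twice.

\begin{lem}\label{lem:product}
If Theorem~\ref{thm:main} is true for $k_1$ thieves and for $k_2$ thieves, it is true for $k_1k_2$ thieves.
\end{lem}

\begin{proof}
Since
\[
n(k_1k_2-1)=n(k_1-1)+k_1\cdot n(k_2-1),
\]
the list of prescribed directions splits into one list of length $n(k_1-1)$ and $k_1$ lists of length $n(k_2-1)$. Use the first list to divide the cube fairly into $A_1,\ldots,A_{k_1}$. For each $a\in[k_1]$, use the $a$-th of the other lists to divide the cube into $A_{a,1},\ldots,A_{a,k_2}$, fairly for the continuous probability measures $k_1\mu_i(\,\cdot\cap A_a)$. Up to null sets, the $k_1k_2$ sets $A_a\cap A_{a,b}$ partition the cube and are unions of cells of all the hyperplanes used. Each has size $1/(k_1k_2)$ in every $\mu_i$.
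\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:product} it suffices to treat a prime $k=p$. By Proposition~\ref{prop:F}, the map $F$ of Section~\ref{sec:coloring} satisfies the hypothesis of Theorem~\ref{thm:borsuk} on a large ball, so $F(x)=0$ for some $x$. The hyperplanes $y_{c(j)}=t_j(x)$, $j\in J$, have the prescribed directions, and $\omega_x$ distributes their cells fairly.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The proof also covers the signed measures mentioned at the end of \cite{LZ}, that is, finite signed measures whose total variation vanishes on the hyperplanes perpendicular to the axes. One replaces $1/p$ by $\mu_i(I^d)/p$ in the definition of $F$, and omits the rescaling in Lemma~\ref{lem:product}. Nor is the geometry of the cube important. In Definition~\ref{def:coloring}, the coordinates $y_{c(j)}$ may be replaced by measurable functions $h_j:X\to[0,1]$ on any measurable space $X$, provided their level sets are null for all the measures. In particular the cuts may have arbitrary prescribed directions, as in \cite{KRS}.

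\medskip
This freedom also controls the number of pieces. For prime $k$, Definition~\ref{def:coloring} cuts one box at a time off the unclaimed box, and so produces at most $n(k-1)+1$ boxes. The same bound is proved in \cite{KRS} for prime powers. It holds for every $k$, by the following observation: \emph{a finite disjoint union of boxes can be divided fairly by at most $n(k-1)$ successive cuts, at most $m_\ell$ of them perpendicular to $e_\ell$, each of which splits a single box in two.}

Indeed, call the boxes $R_1,\ldots,R_s$. For prime $k$ take
\[
h_j(y)=(q-1+y_{c(j)})/s\qquad\text{for } y\in R_q .
\]
A set $\{h_j<t\}$ contains or avoids every $R_q$, with at most one exception, and it meets the exceptional box in a slab perpendicular to $e_{c(j)}$. So the unclaimed part of each $R_q$ remains a box, and each step splits at most one box. The shares are again unions of boxes, so the statement passes from $k_1$ and $k_2$ to $k_1k_2$ as in Lemma~\ref{lem:product}. We do not prescribe which box each cut splits, so this does not answer the question in \cite{KRS} about a fixed tree of cuts for arbitrary $k$.

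\end{document}
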